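\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{hyp}{Hypothesis}

\newcommand{\e}{\varepsilon}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\sss}{\mathfrak{s}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{\bf Puiseux series for subharmonic solutions\\
by contraction and rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider analytic planar systems with a time-periodic perturbation,
near a multiple zero of the subharmonic Melnikov function. Corsi and
Gentile proved that a zero of odd order always produces a subharmonic
solution which is a convergent Puiseux series in the perturbation
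parameter. They also proved that, whatever the order, such a solution
exists, with a computable bound on the radius of convergence, as soon as
the Newton-Puiseux process meets a simple real root. We give a short
self-contained proof of both theorems and of their extensions to higher
order Melnikov functions. It consists of one contraction estimate, used
twice, and a finite induction on the order of the zero. No tree expansion
is needed, and neither the Weierstrass preparation theorem nor Puiseux's
theorem is invoked. The bound on the radius comes out in closed form, and
the denominator of the exponents is at most the order of the zero.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

When an integrable planar system is forced periodically, with strength
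$\e$, the periodic orbits which may survive on a resonant torus are
selected by the zeroes of the subharmonic Melnikov function $M$ \cite{M}.
At a simple zero the orbit does survive, and it depends analytically on
$\e$ \cite{CH,GH}. At a multiple zero it may split or disappear, and
fractional powers of $\e$ have to be expected.

The classical approach to degenerate problems of this kind is to reduce
them to a scalar equation $f(\e,x)=0$ and to study the latter by means of
Newton's polygon. It is developed by Vainberg and Trenogin \cite{VT},
starting from the Lyapunov-Schmidt reduction, and it is applied to
multiple limit cycles in \cite{ALGM}; see also \cite{CLN} for higher order
bifurcation functions. For subharmonic solutions the degenerate case was
settled by Corsi and Gentile \cite{CG}, who extended results of Gentile,
Bartuccelli and Deane \cite{GBD}. If $t_0$ is a zero of $M$ of order $n$,
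their conclusions can be summarised in three statements.

\begin{itemize}
\item For odd $n$, at least one subharmonic solution bifurcates from the
orbit with phase $t_0$, and it is a convergent power series in
$|\e|^{1/n!}$.

\item For any $n$, the same is true if the Newton-Puiseux process reaches
a simple real root. In that case the coefficients of the series and a
lower bound for its radius of convergence can be computed.

\item When $M$ is identically zero, both statements hold for the first
higher order Melnikov function which is not.
\end{itemize}

The proof in \cite{CG} has three main parts. A tree expansion shows that
$f$ is analytic. In the odd case, an infinite Newton-Puiseux process gives
a formal root, whose convergence is deduced from the preparation theorem,
factorisation into irreducible germs and Puiseux's theorem \cite{BK}. In
the constructive case, the equations of motion are solved again, order by
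order in a fractional power of $\e$, and a second tree expansion is
estimated through a delicate count of its lines.

Our aim is to prove the same statements with much less. Both tree
expansions are replaced by one estimate for holomorphic maps
(Lemma \ref{lem:5}). What makes the second expansion unnecessary is that
finitely many Newton-Puiseux steps amount to a polynomial substitution
followed by division by a monomial, so that the maximum principle carries
a bound for $f$ through all of them at once. The odd case is settled by an
induction in which every step lowers the order of the zero
(Lemma \ref{lem:3}). Thus the proofs of the theorems involve no formal
series at all. We take for granted only the contraction principle, the
scalar analytic implicit function theorem, Cauchy's estimates, the maximum
principle with Schwarz's lemma, and Rouch\'e's theorem.

The individual devices are not new. The auxiliary system of
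Section \ref{sec:2} is that of \cite{CG}; we keep it so that our
hypotheses concern the very same function $f$. Lemma \ref{lem:5} is an
elementary quantitative case of the Earle-Hamilton principle \cite{EH};
for other explicit implicit function theorems see \cite{S}.
Lemma \ref{lem:3} is a real variant of two short proofs of Puiseux's
theorem. Nowak \cite{N} uses a Tschirnhaus transformation and a rescaling,
and relies on the preparation theorem and Hensel's lemma. Greenblatt
\cite{G} avoids these two results by straightening the zero set of a
derivative of $f$, within a case analysis which follows the vertices of
the Newton polygon. We take the straightening from the latter and the
rescaling from the former. Since a single real root is wanted, nothing has
to be factorised; since the straightening is done first at every step,
there are no vertices to follow. So the argument is also lighter than the
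one obtained by adding either of those proofs to the Lyapunov-Schmidt
reduction.

Section \ref{sec:2} contains the hypotheses and the reduction to a scalar
equation. In Section \ref{sec:3} we prove the result for zeroes of odd
order (Theorem \ref{thm:1}) and state the constructive one
(Theorem \ref{thm:2}). The contraction estimate is given in
Section \ref{sec:4}, where it justifies the reduction, and is used again
in Section \ref{sec:5} to prove Theorem \ref{thm:2}. Section \ref{sec:6}
deals with the case $M\equiv0$ (Theorems \ref{thm:3} and \ref{thm:4}).
Hypotheses and theorems are numbered as their counterparts in \cite{CG}.
The two appendices, on sharpness and on infinite Newton-Puiseux processes,
are not needed for the theorems.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Set-up}\label{sec:2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

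We study the system
\begin{equation}\label{eq:system}
\dot\alpha=\omega(A)+\e F(\alpha,A,t),\qquad
\dot A=\e G(\alpha,A,t),
\end{equation}
where $A$ ranges over an open subset of $\mathbb R$, the functions
$\omega,F,G$ are real analytic, and $F,G$ have period $2\pi$ in both
$\alpha$ and $t$. Fix $A_0$ with $\omega_0:=\omega(A_0)=p/q$, a fraction
in lowest terms with $q\ge1$. Put $T=2\pi q$, and let $\mean{\cdot}$ be
the average over $t\in[0,T]$. A \emph{subharmonic solution of order $q/p$}
is a real solution for which $\alpha(t)-\omega_0t$ and $A(t)$ are
$T$-periodic. The \emph{subharmonic Melnikov function} is
\begin{equation}\label{eq:M}
M(\tau)=\frac1T\int_0^T G(\omega_0t,A_0,t+\tau)\,\de t .
\end{equation}

\begin{hyp}\label{hyp1}
The number $a:=\omega'(A_0)$ is not zero.
\end{hyp}

\begin{hyp}\label{hyp2}
The function $M$ has a zero $t_0$ of finite order $n\ge1$.
\end{hyp}

By compactness we can fix $\rho\in(0,1]$ and $K>0$ such that $\omega,F,G$
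extend holomorphically to a neighbourhood of the set
\begin{equation}\label{eq:domain}
|\mathrm{Im}\,\alpha|\le2\rho,\qquad |A-A_0|\le\rho,\qquad t\in\mathbb R,
\end{equation}
and are bounded by $K$ on it. Define
\begin{equation}\label{eq:r}
\Lambda=T+|a|T^2+\frac1{|a|},\qquad r=\frac{\rho^2}{18K\Lambda}.
\end{equation}
Cauchy's estimate gives $|a|\rho\le K$, and hence $r\le\rho/18$.

We look for solutions in the form
\begin{equation}\label{eq:ansatz}
\alpha(t)=\theta+\omega_0t+\beta(t),\qquad A(t)=A_0+B(t),\qquad
\mean{\beta}=0,
\end{equation}
where $\theta$ is a constant. The pair $w=(\beta,B)$ is taken in the
Banach space of continuous $T$-periodic functions with values in
$\mathbb C^2$, with norm $\|w\|=\max\{\sup|\beta|,\sup|B|\}$. If we set
\begin{equation}\label{eq:PhiGamma}
\Phi=\e F(\alpha,A,t)+\omega(A_0+B)-\omega_0-aB,\qquad
\Gamma=\e G(\alpha,A,t),
\end{equation}
then \eqref{eq:system} reads $\dot\beta=aB+\Phi$, $\dot B=\Gamma$.
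Removing the mean of $\Gamma$ gives the \emph{auxiliary system}
\begin{equation}\label{eq:aux}
\dot\beta=aB+\Phi,\qquad \dot B=\Gamma-\mean{\Gamma},\qquad
\mean{\beta}=0 .
\end{equation}

\begin{lemma}\label{lem:1}
Assume Hypothesis \ref{hyp1}. For complex $\e,\theta$ with $|\e|<r^2$ and
$|\mathrm{Im}\,\theta|<\rho$, the system \eqref{eq:aux} has exactly one
$T$-periodic solution $w=w(\e,\theta)$ with $\|w\|<r$. This solution is
holomorphic in $(\e,\theta)$, is real for real $(\e,\theta)$, and vanishes
for $\e=0$.
\end{lemma}

The proof is given in Section \ref{sec:4}. With $(\beta,B)=w(\e,\theta)$,
define
\begin{equation}\label{eq:f}
\FF(\e,\theta)=\mean{G(\theta+\omega_0t+\beta,A_0+B,t)},\qquad
f(\e,x)=\FF(\e,x-\omega_0t_0).
\end{equation}
After the time translation $t\mapsto t+t_0$, the system \eqref{eq:aux}
becomes the auxiliary system of \cite[Section 2]{CG}, with free parameter
$\beta_0=\theta+\omega_0t_0=x$. Thus $f$ is the function called
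$\FF^{(0)}$ there.

\begin{lemma}\label{lem:2}
Assume Hypotheses \ref{hyp1} and \ref{hyp2}. On the bidisc $|\e|,|x|<r^2$
the function $f$ is holomorphic, bounded by $K$, and real for real
arguments. The function $f(0,x)$ has a zero of order $n$ at $x=0$. Every
real zero $(\e,x)$ of $f$ gives a subharmonic solution of order $q/p$,
namely
\begin{equation}\label{eq:u}
(\alpha,A)=\bigl(\omega_0(t-t_0),A_0\bigr)+u,\qquad
u=(x,0)+w(\e,x-\omega_0t_0).
\end{equation}
\end{lemma}

\begin{proof}
The first assertion follows from Lemma \ref{lem:1}, and the last one from
$\mean{\Gamma}=\e\FF$. Since $w(0,\theta)=0$, a translation of the
integration variable in \eqref{eq:M} gives $M(\tau)=\FF(0,-\omega_0\tau)$.
As $M$ is not constant, we have $\omega_0\ne0$, and
$f(0,x)=M(t_0-x/\omega_0)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rescalings and main results}\label{sec:3}
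%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

By a \emph{germ} we mean a convergent power series with real coefficients.
A germ $g(\e,x)=\sum g_{kj}\e^kx^j$ has \emph{order} $n$ if $g(0,x)$ has a
zero of order $n$ at $x=0$. A \emph{branch} of $g$ is a pair $(\pp,x)$,
where $\pp$ is a positive integer and $x(\eta)$ is a germ, such that
\[
x(0)=0,\qquad g(\eta^{\pp},x(\eta))\equiv0 .
\]

Given $g\not\equiv0$ and positive integers $d,h$, let $\eta^s$ be the
highest power of $\eta$ which divides $g(\eta^d,\eta^hy)$. Its coefficient
is the polynomial
\begin{equation}\label{eq:P}
P(y)=\sum_{kd+jh=s}g_{kj}\,y^j .
\end{equation}
If $c$ is a real root of $P$, we call
\begin{equation}\label{eq:rescaling}
\tilde g(\eta,y)=\eta^{-s}g\bigl(\eta^d,\eta^h(c+y)\bigr)
\end{equation}
a \emph{rescaling} of $g$. It is a germ, and its order is the multiplicity
of $c$, because $\tilde g(0,y)=P(c+y)$. A branch $(\pp,y)$ of $\tilde g$
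gives the branch $\bigl(d\pp,\ \eta^{h\pp}(c+y(\eta))\bigr)$ of $g$.

\begin{lemma}\label{lem:3}
Every germ $g$ of odd order $n$ has a branch.
\end{lemma}

\begin{proof}
We argue by induction on $n$. The germ $\partial_x^{n-1}g$ has order one,
so the implicit function theorem gives a germ $\varphi(\e)$ with
$\varphi(0)=0$ and $\partial_x^{n-1}g(\e,\varphi(\e))\equiv0$. Replacing
$g$ by $g(\e,\varphi(\e)+x)$ affects neither the order nor the existence
of a branch. Hence we may assume that
\[
g=\sum_{j\ge0}b_j(\e)x^j,\qquad b_{n-1}\equiv0,\qquad
b_0(0)=\dots=b_{n-1}(0)=0,\qquad b_n(0)\ne0 .
\]
If $b_0\equiv0$, which is always so for $n=1$, then $x\equiv0$ gives a
branch. Otherwise choose positive integers $d,h$ with
\[
\frac hd=\min_{0\le j<n}\frac{\ord b_j}{n-j},
\]
where $\ord$ is the order of vanishing at $\e=0$, and $\ord0=\infty$. Then
$d\ord b_j+jh\ge nh$ for all $j$. Equality holds for $j=n$ and for some
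$j<n$, and it fails for $j=n-1$ and for $j>n$. So $s=nh$, and the
polynomial \eqref{eq:P} has degree $n$, has no term in $y^{n-1}$, and is
not a monomial.

Being real and of odd degree, $P$ has a real root $c$ of odd multiplicity
$m$. If we had $m=n$, then $P=b_n(0)(y-c)^n$; the missing term would force
$c=0$, and $P$ would be a monomial. Hence $m<n$. By induction the
rescaling \eqref{eq:rescaling} has a branch, and therefore so has $g$.
\end{proof}

There is no need to keep track of the denominators along the way, since a
standard symmetry argument bounds them at the end.

\begin{lemma}\label{lem:4}
Let $(\pp,x)$ be a branch of a germ $g$ of order $n$. Then $x(\eta)$ is a
power series in $\eta^{\pp/\nu}$, for some divisor $\nu$ of $\pp$ with
$\nu\le n$.
\end{lemma}

\begin{proof}
Let $\pp/\nu$ be the greatest common divisor of $\pp$ and of the exponents
occurring in $x$. As $\zeta$ runs over the $\pp$-th roots of unity,
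$x(\zeta\eta)$ runs over $\nu$ different series. For small $\eta\ne0$
their values are $\nu$ different zeroes of $g(\eta^{\pp},\cdot)$, and they
tend to $0$ with $\eta$. By Rouch\'e's theorem there are at most $n$ such
zeroes.
\end{proof}

\begin{teo}\label{thm:1}
Let Hypotheses \ref{hyp1} and \ref{hyp2} hold, with $n$ odd. For each sign
$\sigma=\pm1$ there are $\e_0>0$ and a positive integer $\nu\le n$ such
that, for $0<\sigma\e<\e_0$, the system \eqref{eq:system} has a
subharmonic solution of order $q/p$ given by a power series in
$|\e|^{1/\nu}$, and hence in $|\e|^{1/n!}$. The series converges uniformly
in $t$, and its constant term is $(\omega_0(t-t_0),A_0)$.
\end{teo}

\begin{proof}
By Lemmas \ref{lem:2}, \ref{lem:3} and \ref{lem:4}, the germ
$f(\sigma\e,x)$ has a branch $(\nu,x)$ with $\nu\le n$. Insert
$\e=\sigma\eta^\nu$ and $x=x(\eta)$ into \eqref{eq:u}. By
Lemma \ref{lem:1}, $u$ is holomorphic in $\eta$ near $0$ and vanishes at
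$\eta=0$.
\end{proof}

For even $n$ there may be no branch. The next assumption provides one,
together with quantitative information, whatever the parity of $n$. Fix
$\sigma=\pm1$ and put $f_0(\e,x)=f(\sigma\e,x)$.

\begin{hyp}\label{hyp3}
There are germs $f_1,\dots,f_{i_0+1}$, with $i_0\ge0$, such that each
$f_{i+1}$ is a rescaling of $f_i$, with data $d_i,h_i,s_i,P_i,c_i$, and
the last root is simple: $C:=P_{i_0}'(c_{i_0})\ne0$.
\end{hyp}

A step of the Newton-Puiseux process is a rescaling in which $d,h$ are
coprime and the line $kd+jh=s$ contains a side of the Newton polygon, that
is, $P$ is not a monomial. For such steps the $P_i$ are the polynomials
$P^{(i)}$ of \cite[Section 3]{CG}, so Hypothesis 3 of \cite{CG} implies
ours. Here, as there, the polynomials depend on the sign $\sigma$ of $\e$,
and the conclusion necessarily refers to the same sign
(see Appendix \ref{app:A}). If the hypothesis holds for both signs, the
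smaller of the two values of $\e_0$ below serves for all $|\e|<\e_0$.

With $D_i=d_{i+1}\cdots d_{i_0}$ and $D_{i_0}=1$, set
\begin{equation}\label{eq:constants}
\pp=d_0\cdots d_{i_0},\qquad
\sss=\sum_{i=0}^{i_0}s_iD_i,\qquad
\delta=\frac{r^2}{2+|c_0|+\dots+|c_{i_0}|},\qquad
\eta_0=\delta\left(\frac{C\,\delta^{\sss}}{12K}\right)^{2}.
\end{equation}

\begin{teo}\label{thm:2}
Let Hypotheses \ref{hyp1}, \ref{hyp2} and \ref{hyp3} hold, the last one
for the sign $\sigma$. Then the conclusion of Theorem \ref{thm:1} holds
for that sign, with the explicit value $\e_0=\eta_0^{\pp}$. If the
solution is written as in \eqref{eq:u}, with $u=\sum_{k\ge1}u_k\eta^k$ and
$\eta=|\e|^{1/\pp}$, then each $u_k$ can be computed in finitely many
steps, and $\|u_k\|\le\eta_0^{-k}$.
\end{teo}

In particular, truncating the series after $N$ terms produces an error of
at most $(\eta/\eta_0)^{N+1}/(1-\eta/\eta_0)$. The theorem is proved in
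Section \ref{sec:5}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A contraction estimate and proof of Lemma \ref{lem:1}}
\label{sec:4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{lemma}\label{lem:5}
Let $E$ be a complex Banach space and $R>0$. Let $H(z,w)\in E$ be
holomorphic for $z\in\mathbb C$, $w\in E$ with $|z|<R^2$, $\|w\|<R$, and
suppose that
\begin{equation}\label{eq:H}
\|H(z,w)\|\le\frac{|z|+\|w\|^2}{6R}.
\end{equation}
Then for $|z|<R^2$ the equation $w=H(z,w)$ has exactly one solution $w(z)$
with $\|w\|<R$. It is the uniform limit of the iterates $w_0=0$,
$w_{k+1}=H(z,w_k)$. It is holomorphic in $z$, jointly with any further
parameters on which $H$ depends holomorphically. Finally, $w(0)=0$ and
$w(z)-w_k(z)=O(z^{k+1})$ for every $k$.
\end{lemma}

\begin{proof}
We have $\|H\|\le R/3$ everywhere, so all fixed points lie in the ball
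$\|w\|\le R/3$, which is mapped into itself. On this ball Cauchy's
estimate gives $\|\partial_wH\|\le(R/3)/(2R/3)=1/2$. Hence there is a
unique fixed point, and $\|w-w_k\|\le2^{-k}R$. The iterates are
holomorphic, and so is their uniform limit. By \eqref{eq:H}, both $H$ and
$\partial_wH$ vanish at $(0,0)$. Thus $w(z)$ and $w_k(z)$ are $O(z)$, and
$\partial_wH=O(z)$ on the segment joining them. Each iteration therefore
gains a factor $O(z)$ in $w-w_k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:1}]
For a continuous $T$-periodic function $\psi$, the primitive of
$\psi-\mean{\psi}$ with zero mean is
\[
J\psi(t)=\int_0^T\Bigl(\frac\tau T-\frac12\Bigr)\psi(t+\tau)\,\de\tau ,
\]
so that $\sup|J\psi|\le T\sup|\psi|$. A periodic solution of
\eqref{eq:aux} satisfies $B-\mean{B}=J\Gamma$, $a\mean{B}=-\mean{\Phi}$
and $\beta=J(aB+\Phi)$, that is
\begin{equation}\label{eq:fixed}
w=H(\e,w):=\Bigl(J\Phi+aJ^2\Gamma,\ J\Gamma-\frac{\mean{\Phi}}a\Bigr).
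\end{equation}
Conversely, \eqref{eq:fixed} gives $\mean\beta=0$ and, by differentiation,
the other two equations of \eqref{eq:aux}.

For $|\mathrm{Im}\,\theta|<\rho$ and $\|w\|<\rho$ the point
$(\alpha(t),A(t),t)$ stays in the set \eqref{eq:domain}, and the Taylor
series of $\omega,F,G$ around it converge uniformly in $t$. Hence $H$ is
holomorphic in $(\e,\theta,w)$. The function $\omega(A_0+B)-\omega_0-aB$
is $O(B^2)$ and is bounded by $3K$ for $|B|\le\rho$, so by Schwarz's lemma
it is bounded by $3K|B|^2/\rho^2$. Therefore
\[
\|H(\e,w)\|\le\frac{3K\Lambda}{\rho^2}\bigl(|\e|+\|w\|^2\bigr)
=\frac{|\e|+\|w\|^2}{6r},
\]
and Lemma \ref{lem:5} applies with $R=r$. For real $(\e,\theta)$ all the
iterates are real, and so is their limit.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Radius of convergence and proof of Theorem \ref{thm:2}}
\label{sec:5}
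%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Put $g=f_{i_0+1}$ and $e_i=h_0D_0+\dots+h_iD_i\ge1$. Composing the
rescalings of Hypothesis \ref{hyp3}, with the first argument of $f_{i+1}$
equal to $\eta^{D_i}$, we obtain
\begin{equation}\label{eq:composite}
f\bigl(\sigma\eta^{\pp},X(\eta,y)\bigr)=\eta^{\sss}g(\eta,y),\qquad
X(\eta,y)=\sum_{i=0}^{i_0}c_i\eta^{e_i}+\eta^{e_{i_0}}y .
\end{equation}
Moreover $g(0,y)=P_{i_0}(c_{i_0}+y)=Cy+O(y^2)$.

For $|\eta|\le\delta$ and $|y|\le1$, both arguments of $f$ in
\eqref{eq:composite} have modulus less than $r^2$. So the left-hand side
is holomorphic there, bounded by $K$, and divisible by $\eta^{\sss}$.
Hence $g$ is holomorphic on the same set, and the maximum principle in
$\eta$ gives
\[
|g(\eta,y)|\le K_1:=K\delta^{-\sss}.
\]
In particular $|C|\le K_1$, by Cauchy's estimate. For $|z|,|y|\le1$,
Schwarz's lemma now yields
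\[
|g(\delta z,y)-g(0,y)|\le2K_1|z|,\qquad |g(0,y)-Cy|\le2K_1|y|^2 .
\]
Consequently the map
\begin{equation}\label{eq:second}
H(z,y)=y-\frac{g(\delta z,y)}C
\end{equation}
satisfies \eqref{eq:H} with $E=\mathbb C$ and $R=|C|/(12K_1)<1$. Note that
$\delta R^2=\eta_0$. Lemma \ref{lem:5} provides a function $y(\eta)$,
holomorphic for $|\eta|<\eta_0$, with $|y(\eta)|<1$ and
$g(\eta,y(\eta))\equiv0$. Like the iterates, it is real for real $\eta$.

By \eqref{eq:composite}, the function $x(\eta)=X(\eta,y(\eta))$ solves
$f(\sigma\eta^{\pp},x(\eta))=0$ on the whole disc $|\eta|<\eta_0$. By
Lemma \ref{lem:2}, inserting it into \eqref{eq:u} gives a subharmonic
solution for $0<\eta<\eta_0$. The resulting $u(\eta)$ is holomorphic on
the disc, with $u(0)=0$ and $\|u\|\le r^2+r<1$. Hence its Taylor series
converges there, and $\|u_k\|\le\eta_0^{-k}$. By Lemma \ref{lem:4} only
powers of $\eta^{\pp/\nu}=|\e|^{1/\nu}$ occur in $x$, and therefore in
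$u$, for some $\nu\le n$.

It remains to compute $u_1,\dots,u_N$ for a given $N$. By the last
assertion of Lemma \ref{lem:5}, $N+\sss$ iterations of \eqref{eq:fixed}
give the Taylor polynomials in $(\e,x)$, of degree $N+\sss$, of
$w(\e,x-\omega_0t_0)$ and of $f$. This requires finitely many sums,
products and quadratures, starting from the derivatives of $\omega,F,G$
along the unperturbed orbit. Since $\eta$ divides $X$, the identity
\eqref{eq:composite} then determines $g$ modulo $\eta^{N+1}$. Next, $N$
iterations of \eqref{eq:second} determine $y(\eta)$ modulo $\eta^{N+1}$,
and substitution into \eqref{eq:u} gives $u_1,\dots,u_N$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Melnikov functions of higher order}\label{sec:6}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The function $\FF$ was constructed under Hypothesis \ref{hyp1} alone, and
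for all phases at once. The \emph{higher order subharmonic Melnikov
functions} are the coefficients of the expansion
\begin{equation}\label{eq:Mk}
\FF(\e,-\omega_0\tau)=\sum_{k\ge0}\e^kM_k(\tau),\qquad M_0=M .
\end{equation}
In other words, $M_k(\tau)$ is the coefficient of $\e^{k+1}$ in
$\mean{\Gamma}$, for initial phase $\tau$ and $\beta_0=0$. This is the
definition used in \cite[Section 7]{CG}.

\begin{hyp}\label{hyp4}
For some $\kappa\ge0$, the functions $M_k$ with $k<\kappa$ are identically
zero, while $M_\kappa$ has a zero $t_0$ of finite order $n\ge1$.
\end{hyp}

As $M_\kappa$ is not constant, we have again $\omega_0\ne0$. So
\eqref{eq:Mk} shows that $\FF(\e,\theta)$ is divisible by $\e^\kappa$ for
all real $\theta$, and hence for $|\mathrm{Im}\,\theta|<\rho$. We redefine
\begin{equation}\label{eq:fkappa}
f(\e,x)=\e^{-\kappa}\FF(\e,x-\omega_0t_0).
\end{equation}

\begin{hyp}\label{hyp5}
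Hypothesis \ref{hyp3} holds, for the sign $\sigma$, with $f$ given by
\eqref{eq:fkappa}.
\end{hyp}

\begin{teo}\label{thm:3}
Under Hypotheses \ref{hyp1}, \ref{hyp4} and \ref{hyp5} the conclusions of
Theorem \ref{thm:2} hold, with the same $r$ and with the denominator $12K$
in \eqref{eq:constants} replaced by $12Kr^{-2\kappa}$.
\end{teo}

\begin{teo}\label{thm:4}
Under Hypotheses \ref{hyp1} and \ref{hyp4}, with $n$ odd, the conclusions
of Theorem \ref{thm:1} hold.
\end{teo}

\begin{proof}[Proof of Theorems \ref{thm:3} and \ref{thm:4}]
We have $f(0,x)=M_\kappa(t_0-x/\omega_0)$, and the maximum principle gives
$|f|\le Kr^{-2\kappa}$ for $|\e|,|x|<r^2$. So Lemma \ref{lem:2} holds for
\eqref{eq:fkappa}, with this bound in place of $K$. The proofs of
Theorems \ref{thm:1} and \ref{thm:2} then apply unchanged, except that the
first expansion in the computation of the $u_k$ must be carried $\kappa$
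orders further.
\end{proof}

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{On the sharpness of the statements}\label{app:A}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\gamma(\e,\theta)$ be real analytic and $2\pi$-periodic in $\theta$,
and consider
\[
\dot\alpha=A+\e,\qquad \dot A=\e\,\gamma(1-A,\alpha-t),\qquad
A_0=1,\quad t_0=0 .
\]
The auxiliary system is solved by $\beta=0$, $B=-\e$, so that $f=\gamma$.

For $\gamma=\sin^n\theta-\e$ and $\e>0$, the small real roots satisfy
$|x|=\arcsin\e^{1/n}$. Hence the bound $\nu\le n$ cannot be improved.

For $\gamma=\sin^2\theta-\e$, Hypothesis \ref{hyp3} holds for $\sigma=1$,
with $d_0=2$, $h_0=1$ and $P_0=y^2-1$. On the other hand, averaging the
two equations of motion shows that every subharmonic solution of order $1$
satisfies $\mean{\sin^2(\alpha-t)}=\e$ when $\e\ne0$. So there is none for
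$\e<0$, and Theorem \ref{thm:2} has to be read one sign at a time.

Finally let $\gamma=\sin^3\theta-\e^{3N}(\lambda-\e)$, with $N\ge1$ and
$0<\lambda<1$. The small real root satisfies
$\sin x=\e^N(\lambda-\e)^{1/3}$, so its radius of convergence is at most
$\lambda$. Yet $K$ and $\rho$ can be chosen independently of $N$ and
$\lambda$, and $\gamma$ agrees with $\sin^3\theta$ up to degree $3N-1$.
Thus, without Hypothesis \ref{hyp3}, these constants and finitely many
Taylor coefficients do not always suffice to bound the radius from below.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{On infinite Newton-Puiseux processes}\label{app:B}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Corsi and Gentile also show, for any $n$, that a Newton-Puiseux process
which finds a real root at every step produces a convergent series
\cite[Lemma 9]{CG}. The derivative used in Lemma \ref{lem:3} gives this
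as well.

\begin{prop}\label{prop:1}
Let $g_0$ be a germ of order $n\ge1$. For all $i\ge0$ let $g_{i+1}$ be a
rescaling of $g_i$, in which $d_i,h_i$ are coprime and $P_i$ is not a
monomial. Then the series generated by the successive substitutions is a
branch of $g_0$.
\end{prop}

\begin{proof}
Let $n_i$ be the order of $g_i$. From $s_i\le n_ih_i$ we get
$1\le n_{i+1}\le\deg P_i\le n_i$, so $n_i$ equals a constant $m$ for all
large $i$. For such $i$ the polynomial $P_i$ is a multiple of $(y-c_i)^m$,
with $c_i\ne0$. It contains both $y^m$ and $y^{m-1}$, so $d_i$ divides
$h_i$ by \eqref{eq:P}, and $d_i=1$.

Let $\varphi_i$ be the unique germ with $\varphi_i(0)=0$ and
$\partial_y^{m-1}g_i(\eta,\varphi_i(\eta))\equiv0$. Differentiating
\eqref{eq:rescaling} $m-1$ times in $y$ and using uniqueness, we find
$\varphi_i=\eta^{h_i}(c_i+\varphi_{i+1})$. Hence, from step $i$ onwards,
the process generates the Taylor series of $\varphi_i$, which converges.
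Furthermore $g_i(\eta,\varphi_i)=\eta^{s_i}g_{i+1}(\eta,\varphi_{i+1})$,
with $s_i\ge1$. So $g_i(\eta,\varphi_i)$ is divisible by every power of
$\eta$, and it vanishes. Thus $(1,\varphi_i)$ is a branch of $g_i$, and it
gives the required branch of $g_0$.
\end{proof}

For $g_0=f_0$ this branch yields a subharmonic solution, exactly as in the
proof of Theorem \ref{thm:1}.

\begin{thebibliography}{99}

\bibitem{ALGM}
A.A. Andronov, E.A. Leontovich, I.I. Gordon, A.G. Maier,
\emph{Theory of bifurcations of dynamic systems on a plane},
Halsted Press, New York, 1973.

\bibitem{BK}
E. Brieskorn, H. Kn\"orrer,
\emph{Plane algebraic curves}, Birkh\"auser, Basel, 1986.

\bibitem{CLN}
M.R. C\^andido, J. Llibre, D.D. Novaes,
\emph{Persistence of periodic solutions for higher order perturbed
differential systems via Lyapunov-Schmidt reduction}, arXiv:1611.04807.

\bibitem{CH}
S.-N. Chow, J.K. Hale,
\emph{Methods of bifurcation theory}, Springer, New York, 1982.

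\bibitem{CG}
L. Corsi, G. Gentile,
\emph{Melnikov theory to all orders and Puiseux series for subharmonic
solutions}, J. Math. Phys. \textbf{49} (2008), 112701; arXiv:0807.0314.

\bibitem{EH}
C.J. Earle, R.S. Hamilton,
\emph{A fixed point theorem for holomorphic mappings},
Proc. Sympos. Pure Math. \textbf{16} (1970), 61--65.

\bibitem{GBD}
G. Gentile, M.V. Bartuccelli, J.H.B. Deane,
\emph{Bifurcation curves of subharmonic solutions and Melnikov theory
under degeneracies}, Rev. Math. Phys. \textbf{19} (2007), 307--348.

\bibitem{G}
M. Greenblatt,
\emph{Adapted coordinates in two dimensions and a proof of Puiseux's
theorem}, arXiv:0807.2287.

\bibitem{GH}
J. Guckenheimer, Ph. Holmes,
\emph{Nonlinear oscillations, dynamical systems, and bifurcations of
vector fields}, Springer, New York, 1983.

\bibitem{M}
V.K. Melnikov,
\emph{On the stability of the center for time periodic perturbations},
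Trans. Moscow Math. Soc. \textbf{12} (1963), 1--57.

\bibitem{N}
K.J. Nowak,
\emph{Some elementary proofs of Puiseux's theorems},
Univ. Iagel. Acta Math. \textbf{38} (2000), 279--282.

\bibitem{S}
A.D. Sokal,
\emph{A ridiculously simple and explicit implicit function theorem},
arXiv:0902.0069.

\bibitem{VT}
M.M. Vainberg, V.A. Trenogin,
\emph{Theory of branching of solutions of non-linear equations},
Noordhoff, Leyden, 1974.

\end{thebibliography}

\end{document}
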